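\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\CP}{{\mathbb P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Sel{\operatorname{Sel}}
\def\Nm{\operatorname{Nm}}
\def\Tr{\operatorname{Tr}}
\def\Sh{\operatorname{Sh}}

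\title{Isogenies modulo $p$ as boundaries of global higher Chow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_1$ and $E_2$ be elliptic curves over $\Q$ with a common prime of multiplicative reduction, whose $2$-division cubics define non-isomorphic totally real cubic fields. Such curves are not isogenous. Assuming the rank zero and rank one cases of the Birch and Swinnerton-Dyer conjecture for their quadratic twists over totally real fields, we prove that
$$\partial:CH^2(E_1\times E_2,1)\otimes\Q\longrightarrow\bigoplus_{p\ \mathrm{good}}PCH^1(E_{1,p}\times E_{2,p})$$
is surjective. Thus an isogeny which exists only modulo $p$ is the boundary of an element defined over $\Q$ which has no boundary at any other good prime. This is a conditional analogue, for non-isogenous curves, of the theorem of Mildenhall and Flach.
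\end{abstract}

\section{Introduction}

We study the following prediction of the $S$-integral Beilinson conjectures. Let $E_1$ and $E_2$ be elliptic curves over $\Q$, let $N$ be the product of their conductors, and let $X=E_1\times E_2$. Then the boundary map
\begin{equation}\label{boundary}
\partial:CH^2(X,1)\otimes\Q\longrightarrow\bigoplus_{p\nmid N}PCH^1(X_p)
\end{equation}
should be surjective. At a good prime, $PCH^1(X_p)$ is $\Pic(X_p)\otimes\Q$. There are three situations.

\begin{itemize}
\item The reductions $E_{1,p}$ and $E_{2,p}$ are not isogenous. Then the summand at $p$ has dimension $2$, and decomposable elements suffice.

\item The curves are isogenous over $\Q$. Then every summand has dimension $4$, and the class to be bounded is the graph of Frobenius. Mildenhall \cite{mild} and Flach \cite{flac} bound it using modular units on Hecke correspondences.

\item The curves are not isogenous, but their reductions at $p$ are. The summand again has dimension $4$, but no Hecke correspondence produces the extra classes.
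\end{itemize}

Over a local field, surjectivity is due to Spie{\ss} \cite{spie} for good reduction and to Sreekantan \cite{sree} for split multiplicative reduction. Sreekantan interprets it as a non-Archimedean form of the Hodge-$\D$-conjecture, studied by Chen and Lewis \cite{chle}. The local statement is false for general surfaces \cite{assa}.

The local elements lift to number fields, but they then have boundaries at other primes as well. For this reason the last section of \cite{sree} singles out the third situation as one in which no construction is apparent. We know of no later construction.

We treat this situation for pairs satisfying two conditions. Write $E_k:y^2=f_k(x)$ with $f_k$ a monic cubic.
\begin{itemize}
\item[(a)] $f_1$ and $f_2$ define non-isomorphic totally real cubic fields.
\item[(b)] Both curves have multiplicative reduction at some prime $p_0$.
\end{itemize}
An example is $f_1=x^3-4x+1$, $f_2=x^3-233x+1$, $p_0=229$. We also need the following hypothesis.
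\begin{itemize}
\item[(R)] Let $A$ be a quadratic twist of $E_1$ or $E_2$ over a totally real field $M$. If $A(M)$ has rank $r\le1$ and the Tate--Shafarevich group of $A$ has no $2$-torsion, then $\ord_{s=1}L(A/M,s)=r$.
\end{itemize}
These twists are modular by Dieulefait's base change theorem \cite{dieu}. Hypothesis (R) is a special case of the rank part of the Birch and Swinnerton-Dyer conjecture. For $M=\Q$ it follows from the $2$-converse theorem announced in \cite{oai}; see \cite{buti} for rank zero.

\begin{thm}\label{main}
Let $E_1$ and $E_2$ satisfy (a) and (b), and assume (R). Then the map \eqref{boundary} is surjective.
\end{thm}

The theorem falls short of the full conjecture. It is conditional, since we use (R) over fields larger than $\Q$ and do not prove it. It also says nothing about boundaries at the primes dividing $N$. The hypothesis is used once, in Section \ref{surj}, and everything before that is unconditional.

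The elements come from comparing two rational equivalences. A function on a curve in $X$ relates the graph of an isogeny modulo $p$ to horizontal cycles. We move these cycles along genus one curves on the Kummer surface until they are points on quadratic twists for which both curves have rank one. By (R), they are then rational multiples of Heegner points. Finally, pairs of Heegner points are trivial for a second reason, and this second rational equivalence has no boundary at good primes.

Several ingredients are adapted from earlier work.
\begin{itemize}
\item Rank one was used to kill zero-cycles on $E_1\times E_2$ by Gazaki and Love \cite{galo}. Heegner points were used for this in unpublished examples of Prasanna and Srinivas.
\item Our treatment of Heegner points uses Kudla's generating series \cite{kudl} and the Fourier--Jacobi method of W.~Zhang and Yuan--Zhang--Zhang \cite{yzz1}.
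\item Automatic convergence of such series over $\Q$ is due to Bruinier and Raum \cite{brra}; see \cite{raum} for unitary groups. We carry Pollack's proof \cite{poll} over to totally real fields.
\item The descent follows the method of Swinnerton-Dyer \cite{cssd}, with linear equations in primes used as in \cite{hsw} and \cite{kopa}.
\end{itemize}

Section 2 contains the preliminaries. In Section 3 we treat in turn the Heegner points, the genus one curves and the descent, and then prove the theorem. Section 4 gives a consequence for torsion zero-cycles.

\section{Preliminaries}

Assume (a) and (b) throughout. Put $V_k=E_k[2]$, and write the Weil pairing as $v\cdot v'\in\FF_2$. By (a), the Galois group acts transitively on the nine pairs $(v_1,v_2)$ of non-zero points.

The curves are not isogenous over $\bar\Q$. Indeed, by (b) they have no complex multiplication, so an isogeny of least degree would be unique up to sign. Its kernel would be cyclic and Galois stable, hence of odd order. This would give $V_1\simeq V_2$, contrary to (a).

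\subsection{The boundary map}

Let $\XX$ be the abelian scheme over $\ZZ[1/N]$ extending $X$. The map $\partial$ belongs to the localization sequence
$$CH^2(X,1)\longrightarrow\bigoplus_{p\nmid N}\Pic(X_p)\longrightarrow CH^2(\XX)\longrightarrow CH^2(X)\longrightarrow0 .$$
We have $\Pic(X_p)_\Q=\Q^2\oplus\Hom(E_{1,p},E_{2,p})_\Q$. The first summand is spanned by the boundaries of $(E_1\times0,p)$ and $(0\times E_2,p)$. The second is the image of the projector $e=\frac14(1-\iota_1)(1-\iota_2)$, where $\iota_k$ is inversion on $E_k$.

\emph{From now on we fix a homomorphism $\lambda:CH^2(\XX)\to\Q$ with $\lambda e=\lambda$.} To prove Theorem \ref{main} it suffices to show that $\lambda$ kills the graph of every isogeny $E_{1,p}\to E_{2,p}$ with $p\nmid N$.

\subsection{Horizontal and vertical cycles}

A point $(P,Q)\in X(L)$ over a number field $L$ extends over $\OO_L[1/N]$, and so gives a cycle on $\XX$. Let $\langle P,Q\rangle$ be the value of $\lambda$ on this cycle divided by $[L:\Q]$. This is a Galois invariant function on $E_1(\bar\Q)\times E_2(\bar\Q)$. It is biadditive, by Abel's theorem over $\OO_L[1/N]$, the finiteness of the class group and the relation $\lambda e=\lambda$.

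Let $Y$ be a smooth projective geometrically connected curve over $L$, with a morphism $\phi=(\phi_1,\phi_2):Y\to X_L$. Choose a normal projective model over $\OO_L[1/N]$ to which $\phi$ extends. If $Z$ is a component of a fibre, then $e\phi_*Z$ is the class of the homomorphism
$$[\phi_1,\phi_2]_Z=(\phi_2|_Z)_*(\phi_1|_Z)^*$$
between the reductions. For $f\in L(Y)^*$, applying $\lambda$ to the divisor of $f$ on the model gives
\begin{equation}\label{rec}
[L:\Q]\sum_{y\in Y(\bar L)}\ord_y(f)\,\langle\phi_1(y),\phi_2(y)\rangle=-\sum_Z\ord_Z(f)\,\lambda(\phi_*Z).
\end{equation}
For a smooth fibre $Z$, the homomorphism $[\phi_1,\phi_2]_Z$ is the reduction of a homomorphism $E_1\to E_2$, and so is zero. Hence the right side only involves a finite set of places, which does not depend on $f$.

\subsection{Selmer groups over a quadratic extension}

Write $G/2$ for the quotient of an abelian group $G$ by its squares. Let $E$ be $E_1$ or $E_2$, and let $L$ be a number field over which $V=E[2]$ is rational. For a place $w$ and $\delta\in L_w^*$, let
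$$W_w(\delta)\subset H^1(L_w,V)=(L_w^*/2)\otimes V$$
be the Kummer image of the twist $E^\delta$. It is its own annihilator for the Tate pairing. We use the following standard facts; see \cite{kram} and \cite[Section 2]{maru}.

\begin{itemize}
\item[(L1)] Let $w\nmid2N\infty$. If $\ord_w\delta$ is even, $W_w(\delta)$ is the unramified subspace. Otherwise it is complementary to that subspace.
\item[(L2)] Let $w$ be real. Then $W_w(\delta)$ is spanned by $(-1)\otimes v$. Here $v$ is the point of order $2$ with smallest abscissa if $\delta>0$, and with largest abscissa if $\delta<0$.
\item[(L3)] Suppose $E$ is split multiplicative at $w$ and $\delta$ is not a square. Then $W_w(1)\cap W_w(\delta)$ has codimension one in $W_w(1)$. Indeed, it is the image of the norms from $E(L_w(\sqrt\delta))$, and the Tate parameter is a square.
\end{itemize}

Let $S$ be a finite set of places containing those above $2N\infty$. Put $H=\bigoplus_{w\in S}L_w^*/2$, a space of dimension $2|S|$. Write $x_S$ for the image of a global class $x$ at the places of $S$.

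Let $M=L(\sqrt\Delta)$ be a quadratic extension in which every $w\in S$ splits, say into $w'$ and $w''$. Let $\cQ$ be the set of primes of $L$ which ramify in $M$. Let $\delta\in M^*$. Suppose that the primes outside $S$ at which $\delta$ has odd order consist of exactly one prime above each member of a set $\cP$ of split primes. Put
$$W=\bigoplus_{w\in S}\big(W_w(\delta_{w'})+W_w(\delta_{w''})\big)\subset H\otimes V,\qquad\dim W=2|S|+\epsilon .$$
Let $\cA\subset L^*/2$ consist of the classes which are unramified outside $S\cup\cQ$ and trivial at $\cP$. Let $\cB$ consist of those which are unramified outside $S\cup\cP$ and trivial at $\cQ$. Set
$$\alpha=\dim\{x\in\cA\otimes V:x_S\in W^\perp\},\qquad\beta=\dim\{x\in\cB\otimes V:x_S\in W\}.$$

\begin{lem}\label{selmer}
We have $\dim\Sel_2(E^\delta/M)\le\alpha+\beta-2$ and $\alpha-\beta=2|\cQ|-2|\cP|-\epsilon$.
\end{lem}

\begin{proof}
By Hilbert's Theorem 90, the sequence
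$$0\to\langle\Delta\rangle\to L^*/2\to M^*/2\xrightarrow{\Nm}L^*/2$$
is exact. Tensor it with $V$. At each place of $L$, consider the image under the norm of the local conditions for $E^\delta$. By (L1), this image is everything at $\cP$, zero at $\cQ$, and the unramified subspace at the other places outside $S$. At $S$ it is $W$. So these images define a Selmer group of dimension $\beta$.

Norm and restriction are adjoint. Hence the inverse images of the local conditions under restriction define the dual Selmer group, which has dimension $\alpha$. The inequality follows from the exact sequence. The equality is the Greenberg--Wiles formula.
\end{proof}

The next lemma will let us make this bound sharp for both curves at once. For $W\subset H\otimes V$ and $0\ne v\in V$, put $W^v=\{h\in H:h\otimes v\in W\}$.

\begin{lem}\label{linear}
Let $H$ be a finite dimensional $\FF_2$-vector space, and let $W_k\subset H\otimes V_k$ have dimension $2n$ for $k=1,2$. Assume the following.
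\begin{itemize}
\item[(i)] $\dim W_k^v\le n-15$ for both $k$ and all $v\neq0$.
\item[(ii)] There are decompositions $H=H_0\oplus\bigoplus_i\FF_2e_i$ and $W_k=W_{k,0}\oplus\bigoplus_i\FF_2(e_i\otimes v_{k,i})$ with $W_{k,0}\subset H_0\otimes V_k$. Each of the nine pairs of non-zero vectors occurs at least $24$ times as a type $(v_{1,i},v_{2,i})$.
\end{itemize}
Then there is a subspace $B\subset H$ with $(B\otimes V_k)\oplus W_k=H\otimes V_k$ for $k=1,2$.
\end{lem}

\begin{proof}
Fix distinct non-zero vectors $m,m'\in V_2$. For each non-zero $v\in V_1$, with $v'$ and $v''$ the other two, set aside four of the $e_i$ of types
$$(v,m),\quad(v,m),\quad(v',m'),\quad(v'',m').$$
Set aside three more quadruples with the roles of $V_1$ and $V_2$ exchanged. Absorb all the other $e_i$ into $H_0$. Then $\dim W_{k,0}=2(n-12)$.

Choose $B\subset H_0$ of codimension $n-12$ uniformly at random. A tensor of rank $j\in\{1,2\}$ lies in $B\otimes V_k$ with probability at most $2^{-j(n-12)}$. By (i), the expected number of non-zero elements of $(B\otimes V_k)\cap W_{k,0}$ is at most $1+\frac38$. So for some $B$ the two intersections contain at most two non-zero elements in total. For this $B$, each map
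$$\mu_k:B\otimes V_k\to(H_0\otimes V_k)/W_{k,0}$$
is a map between spaces of equal dimension with kernel of dimension at most one.

Now adjoin a quadruple $e_1,\dots,e_4$ of the displayed types. Given a linear form $f$ on $B$ and a vector $h\in H_0$, replace $B$ by the span of
$$b+f(b)(e_1+e_2)\quad(b\in B),\qquad h+e_1+e_3,\qquad h+e_2+e_4 .$$
An element of the new $B\otimes V_k$ is given by $x\in B\otimes V_k$ and $y,z\in V_k$. Its component in $H_0\otimes V_k$ is $x+h\otimes(y+z)$. Its other four components are $f(x)+y$, $f(x)+z$, $y$ and $z$.

Requiring these four components to lie on the prescribed lines determines $y$ and $z$ from $x$. For $k=2$ it gives $y=z$, so the kernel is unchanged. For $k=1$ it gives $y+z=(f(x)\cdot v)v$, so the new kernel is that of
$$x\mapsto\mu_1(x)+(f(x)\cdot v)\,h\otimes v .$$

Suppose that $\ker\mu_1=\{0,x_0\}$. The new map is bijective if $f(x_0)\cdot v\ne0$ and $h\otimes v$ is not in the image of $\mu_1$. Each of these two requirements can be met for all but at most one $v$. So both can be met for some $v$.

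Use the corresponding quadruple, and then treat $k=2$ in the same way. Adjoin all unused quadruples with $f=0$, which changes neither kernel.
\end{proof}

\subsection{Prime values of linear forms}

We use the following form of Kai's extension \cite{kai} of the Green--Tao--Ziegler theorem. Over $\Q$ this formulation is in \cite{hsw}.

\begin{thm}[Kai]\label{kai}
Let $L$ be a totally real field and $S$ a finite set of places containing the real ones. Let $l_m(t',t'')=t'-\theta_mt''$ be finitely many linear forms with distinct $\theta_m\in\OO_S$. For each $w\in S$, let $(t'_w,t''_w)\in L_w^2$ be a point at which no $l_m$ vanishes. Then there is $(t',t'')\in\OO_S^2$ with the following properties.
\begin{itemize}
\item It is as close as we wish to $(t'_w,t''_w)$ at the finite places of $S$.
\item At each real place $w$, every $l_m(t',t'')$ has the sign of $l_m(t'_w,t''_w)$.
\item The $l_m(t',t'')$ generate distinct prime ideals of $\OO_S$.
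\end{itemize}
\end{thm}

\section{Products of Elliptic Curves}

\subsection{Heegner points}

We regard $E_k^\delta(M)$ as a subgroup of $E_k(M(\sqrt\delta))$.

\begin{prop}\label{heegner}
Let $M$ be a totally real field of even degree. Let $\delta\in M$ be totally positive and $\delta'\in M$ totally negative. Suppose that both are squares at all places dividing $N$, except that $\delta$ is not a square at one place $w_1$, where $E_1$ and $E_2$ are split multiplicative.

Suppose that, for $k=1,2$, the Mordell--Weil and analytic ranks over $M$ are both one for $E_k^\delta$ and both zero for $E_k^{\delta'}$. Then $\langle P,Q\rangle=0$ for all $P\in E_1^\delta(M)$ and $Q\in E_2^\delta(M)$.
\end{prop}

The proof occupies this subsection. Here $\A$ denotes the adeles of $M$ and $\OO$ its ring of integers. Let $\mathbf B$ be the quaternion algebra over $M$ ramified at $w_1$ and at all real places but one. Let $G=\mathbf B^*/M^*$, with compact Shimura curves
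$$\Sh_U(\mathbb C)=G(M)\backslash\mathfrak H^\pm\times G(\A_f)/U .$$

Let $\pi_k$ be the $\Q$-vector space generated by the morphisms $\Sh_U\to E_k$ over $M$, for varying $U$, which send the Hodge class of each geometric component to zero. It is the irreducible representation of $G(\A_f)$ attached to $E_k/M$ by modularity and the Jacquet--Langlands correspondence \cite[Chapter 3]{yzz2}. For $\phi=\phi_1\otimes\phi_2\in\pi_1\otimes\pi_2$ and algebraic points $y_1,y_2$, put
$$\Lambda_\phi(y_1,y_2)=\langle\phi_1(y_1),\phi_2(y_2)\rangle .$$

\begin{lem}\label{vertical}
The function $y\mapsto\Lambda_\phi(y,y)$ induces a linear form on $\Pic(\Sh_{U,\bar\Q})$. This form kills the Hodge class.
\end{lem}

\begin{proof}
By \eqref{rec}, the first assertion follows if $[\phi_1,\phi_2]_Z=0$ for every vertical component $Z$ above a prime $\fp\nmid N$. We work over $\bar\Q$ at a fixed place above $\fp$, and regard components as valuations. All multiplicities are then one, and we are free to shrink $U$.

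The representation $\pi_{1,\fp}$ is generated by a spherical vector. So by linearity we may assume that $\phi_1$ is fixed by a hyperspecial subgroup $U_\fp^0\supset U_\fp$. For small $U^\fp$ the curve of level $U_\fp^0U^\fp$ has a smooth model \cite{cara}, and $\phi_1$ extends to it. Hence $\phi_1$ is constant on $Z$ unless $Z$ dominates a component of the special fibre of that model. Call $Z$ \emph{main} in this case. Each connected component of $\Sh_{U,\bar\Q}$ has at most $[U_\fp^0:U_\fp]$ main components, whatever $U^\fp$ is.

The curves are not geometrically isogenous. So by Faltings' theorem there is a prime $\fq\ne\fp$, prime to the level and to $N$, with $a_\fq(E_1)^2\ne a_\fq(E_2)^2$. The group $SL_2(M_\fq)$ acts on the inverse limit over $U_\fq$ of the sets of main components. It acts trivially on connected components and has no proper subgroup of finite index. By the bound above, it therefore acts trivially on main components.

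Consider the Hecke correspondence of $\operatorname{diag}(\varpi_\fq,\varpi_\fq^{-1})$. Its two projections thus agree on main components. It acts on $\phi_k$ by $t_k=a_\fq(E_k)^2-\Nm\fq-1$. The projection formula gives
$$t_1[\phi_1,\phi_2]_Z=t_2[\phi_1,\phi_2]_Z,$$
so $[\phi_1,\phi_2]_Z=0$.

The value on the Hodge class, multiplied by $\operatorname{vol}(U)$, is a $G(\A_f)$-invariant linear form on $\pi_1\otimes\pi_2$. It vanishes because $\pi_1$ and $\pi_2$ are self-dual and not isomorphic.
\end{proof}

Let $\mathbf V$ be $\mathbf B$ with the reduced norm $q$. Its special orthogonal group is
$$\mathbf H=\{(b_1,b_2)\in\mathbf B^*\times\mathbf B^*:q(b_1)=q(b_2)\}/M^*,$$
acting by $x\mapsto b_1xb_2^{-1}$. Let $\mathbf D$ be the space of oriented negative planes at the split real place. For small $\mathbf K\subset\mathbf H(\A_f)$, the Shimura surface of $\mathbf H$ maps to $\Sh_U\times\Sh_U$.

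Let $T$ be a totally positive definite symmetric $2\times2$ matrix over $M$, and let $\Phi$ be a Schwartz function on $\mathbf V(\A_f)^2$. Kudla's zero-cycle $Z(T,\Phi)$ \cite{kudl} has pullback
$$\sum_x\Phi(h^{-1}x)\,\mathbf D_x$$
to $\mathbf D\times\{h\}$. Here $x\in\mathbf V^2$ runs over the pairs with Gram matrix $T$, and $\mathbf D_x$ consists of the planes orthogonal to $x$. Put
$$c_T(\Phi,\phi)=\operatorname{vol}(\mathbf K)\,\Lambda_\phi(Z(T,\Phi)).$$
This does not depend on $\mathbf K$, and it is invariant under $\mathbf H(\A_f)$ acting on $(\Phi,\phi)$.

Let $\omega$ be the Weil representation of $Sp_4(\A_f)$, and let $W_{T,\infty}$ be the standard holomorphic Whittaker function of parallel weight $2$. For $g\in Sp_4(\A)$, put
$$W_T(g)=c_T(\omega(g_f)\Phi,\phi)\,W_{T,\infty}(g_\infty).$$

\begin{lem}\label{modular}
The series $\Theta=\sum_TW_T$ converges to a holomorphic cusp form on $Sp_4(\A)$.
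\end{lem}

\begin{proof}
By its definition, the series is formally invariant under the $M$-points of the Siegel parabolic. Write
$$T=\begin{pmatrix}n&r/2\\ r/2&m\end{pmatrix},\qquad d_T=n-\frac{r^2}{4m}.$$
Let $\Theta_m$ be the part of $\Theta$ with given $m$, and let $J\subset Sp_4$ be the Jacobi group.

\emph{Step 1: $\Theta_m$ is a Jacobi cusp form.} Choose $x\in\mathbf V$ with $q(x)=m$. Its stabilizer $\mathbf H_x=SO(x^\perp)$ is isomorphic to $G$. Sorting pairs by the $\mathbf K$-orbit of the second vector gives
$$Z(T,\Phi)=\sum_{h\in\mathbf H_x(\A_f)\backslash\mathbf H(\A_f)/\mathbf K}i_{h*}\,Z_1\Big(d_T,\ \Phi\big(h^{-1}(\tfrac r{2m}x+\,\cdot\,),h^{-1}x\big)\Big).$$
Here $Z_1$ is the special divisor on the Shimura curve of $x^\perp$, and $i_h$ is the map from that curve to the surface. For fixed $m$, only finitely many $h$ contribute.

The composite of $i_h$ with the map to $\Sh_U\times\Sh_U$ is $y\mapsto(yh_1,yxh_2)$. So Lemma \ref{vertical} applies to $\Lambda_\phi\circ i_h$. By the Gross--Kohnen--Zagier theorem over totally real fields \cite{yzz1}, the classes of the divisors $Z_1$ are the coefficients of an automorphic form of weight $3/2$, whose constant term is a multiple of the Hodge class. After applying $\Lambda_\phi\circ i_h$ we get a cusp form.

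Thus $\Theta_m$ is a finite sum of products of such cusp forms with Jacobi theta functions of the line $Mx$. In particular it converges, is invariant under $J(M)$, and is bounded on every coset $J(\A)g$.

\emph{Step 2: polynomial growth.} Constants may depend on $M$, $\Phi$ and $\phi$. Norms and traces are to $\Q$. For $h\in GL_2(\A_f)$, put
$$b(T,h)=\max_{k\in Sp_4(\hat\OO)}\big|c_T\big((\omega(k)\Phi)(\,\cdot\,h),\phi\big)\big| .$$
This depends only on the isometry class of the lattice $h\OO^2$ with the form $T$. It vanishes unless the values of the form on the lattice lie in a fixed fractional ideal. Let $\mathcal M(D)$ be its maximum over the finitely many such classes whose discriminant has norm at most $D$.

Fix a finite set $\mathcal C$ of ideles representing the ideal classes. By Minkowski's theorem, each of these lattices can be written with $h=\operatorname{diag}(h_1,h_2)$, where $h_i\in\mathcal C$, and with
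$$1\ll\Nm m\ll D^{1/2}.$$
Using units, we may also assume that all conjugates of $m$ have comparable size.

Let $\mu$ be the supremum of $e^{2\pi\Tr m}|\Theta_m|$ on $J(\A)\operatorname{diag}(1,h_2)Sp_4(\hat\OO)$, where $GL_2$ is embedded as the Siegel Levi. It is finite by Step 1. If $g\in J(M\otimes\R)$ corresponds to $(\tau,z)$, with imaginary parts $y$ and $v$, then
$$e^{2\pi\Tr m}|W_{T,\infty}(g)|=\Nm(y)\exp\Big(-2\pi\Tr\big(yd_T+ym(\tfrac r{2m}+\tfrac vy)^2\big)\Big).$$
Taking a Fourier coefficient at $y=1/d_T$ and $v/y=-r/2m$ gives
\begin{equation}\label{coef}
b(T,h)\ll\Nm(d_T)\,\mu .
\end{equation}

Conversely, by reduction theory for $J$, the supremum $\mu$ may be computed at points $g\operatorname{diag}(h_1,h_2)k$ with $h_1\in\mathcal C$, $k\in Sp_4(\hat\OO)$, and all components of $y$ bounded below by a positive constant. For fixed $d_T$, the Gaussian sum over $r$ is then $\ll(\Nm m)^{1/2}$. Hence, for some $c>0$,
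$$\mu\ll(\Nm m)^{1/2}\sum_de^{-c\Tr d}\max_{d_T=d,\ h_1\in\mathcal C}\frac{b(T,h)}{\Nm d}.$$

In this sum $d$ is totally positive and $md$ lies in a fixed fractional ideal. So $\Nm d\gg1/\Nm m$, and the number of $d$ with $\Tr d\le Y$ is $\ll\Nm m\,(1+Y)^{[M:\Q]}$. By \eqref{coef}, the terms with $\Tr d>C\log(2+\Nm m)$ contribute at most $\mu/2$ if $C$ is large. For large $D$, the other terms belong to lattices whose discriminant has norm at most $D^{2/3}$. Therefore
$$\mu\ll(\Nm m)^{5/2}\mathcal M(D^{2/3}).$$
With \eqref{coef} this gives $\mathcal M(D)\le D^2\mathcal M(D^{2/3})$ for large $D$. Hence $\mathcal M(D)\ll D^6$.

So $\Theta$ converges. It is invariant under $J(M)$ and the Siegel parabolic, which together generate $Sp_4(M)$. It is cuspidal because only definite $T$ occur.
\end{proof}

\begin{lem}\label{vanish}
All the coefficients $c_T(\Phi,\phi)$ are zero.
\end{lem}

\begin{proof}
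Suppose not. Then for some $\phi$ the equivariant map $\Phi\mapsto\Theta$ has a non-zero projection to an irreducible cuspidal representation $\Pi$.

At a finite place $w$, the component $\Pi_w$ is a quotient of the Weil representation of $\mathbf V_w$. At a real place it is the lowest weight module of scalar weight $2$, which is a quotient of the Weil representation of a definite quaternary space. So at every place $\Pi_w$ occurs for a quaternary space of square discriminant. These spaces are anisotropic exactly at $w_1$ and at the real places, which is an odd number of places.

The invariance under $\mathbf H(\A_f)$ and the unramified theta correspondence \cite{rall} show that the partial standard $L$-function of $\Pi$ is
$$\zeta_M^S(s)\,L^S(s,\pi_1\times\pi_2).$$
The second factor does not vanish at $s=1$, so the product has a pole there. By Kudla and Rallis \cite[Theorem 7.2.5]{kura}, such a pole implies that $\Pi$ has a non-zero theta lift for some global quaternary space of square discriminant. That space is anisotropic at an even number of places.

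At some place, therefore, $\Pi_w$ occurs both for the split quaternary space and for an anisotropic one. But by the conservation relations \cite{suzh}, the dimensions of first occurrence in these two Witt towers have sum at least $12$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heegner}]
The field $K=M(\sqrt{\delta\delta'})$ is a CM field which is not split at $w_1$, so it embeds in $\mathbf B$. Let $z$ and $\bar z$ be its fixed points, and let $\mathbf T=K^*/M^*$.

Let $x\in\mathbf V^2$ be a basis of $K$, with Gram matrix $T$. Its stabilizer in $\mathbf H$ is the diagonal copy of $\mathbf T$. Choose $\Phi$ whose restriction to the pairs with Gram matrix $T$ is the characteristic function of $\mathbf Kx$. Then $Z(T,\Phi)$ consists of the $\mathbf T(\A_f)$-orbits of $(z,z)$ and $(\bar z,\bar z)$. These orbits are complex conjugate, so they contribute equally. Lemma \ref{vanish} gives
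$$\int_{\mathbf T(M)\backslash\mathbf T(\A_f)}\langle\phi_1[z,t],\phi_2[z,t]\rangle\,dt=0$$
for all $\phi_1$ and $\phi_2$.

Let $\chi$ be the character of $K(\sqrt\delta)/K$, and put $P_\chi(\phi_k)=\int\chi(t)\phi_k[z,t]\,dt$. Replace $\phi_2$ by its translates under $t'\in\mathbf T(\A_f)$ and average against $\chi(t')$. We obtain
$$\langle P_\chi(\phi_1),P_\chi(\phi_2)\rangle=0 .$$

The point $P_\chi(\phi_k)$ lies in $E_k^\delta(K)_\Q$, which by assumption is the line $E_k^\delta(M)_\Q$. It remains to see that it can be non-zero. By the Gross--Zagier formula of \cite[Chapter 1]{yzz2}, this is so if $L'(E_k^\delta/K,1)\ne0$ and every $\pi_{k,w}\otimes\chi_w$ has a non-zero $K_w^*$-invariant linear form.

The first condition follows from the assumption on analytic ranks. The second is automatic when $\pi_{k,w}$ is a principal series or $K$ splits at $w$, and this covers all finite $w\ne w_1$. At $w_1$ both $\pi_{k,w}$ and $\chi_w$ are trivial, as they are at the real places.
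\end{proof}

\subsection{Genus one curves on the Kummer surface}\label{genusone}

Let $F_0$ be the splitting field of $f_1f_2$, which is totally real. Over $F_0$ write
$$E_k:y^2=x(x-a_k)(x-b_k),\qquad o_k=(0,0),\qquad c_k=a_kb_k,\qquad\varphi_k(x)=\frac{(x-a_k)(x-b_k)}x .$$
Let $R_u\subset\CP^1\times\CP^1$ be the curve of bidegree $(2,2)$ given by
$$\varphi_1(x_1)=u^2\varphi_2(x_2).$$
Let $s$ be the common value of the two sides. The double cover $Y_u$ of $R_u$ defined by $\sqrt s$ maps to $X$ by
$$P=(x_1,\,x_1\sqrt s),\qquad Q=(x_2,\,x_2\sqrt s/u).$$
For a point $\rho$ of $R_u$, write $\langle\rho\rangle=\langle P,Q\rangle$. This does not depend on the choice of square root.

On a smooth $R_u$, the function $s$ has simple zeros at $\{a_1,b_1\}\times\{a_2,b_2\}$ and simple poles at $\{0,\infty\}^2$. Call these eight points $p_i$, for $i\in I$. The function $x_1x_2$ has divisor $2\eta$, where $\eta=(0,0)-(\infty,\infty)$ has order two in $\Pic(R_u)$. Modulo squares, its values at the $p_i$ are
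\begin{equation}\label{values}
1,\quad c_1,\quad c_2,\quad c_1c_2,\quad a_1a_2,\quad a_1b_2,\quad b_1a_2,\quad b_1b_2 .
\end{equation}

Let $\cV$ be the surface over $F_0$ of triples $z=(u,r,\eta')$ such that:
\begin{itemize}
\item $R_u$ is smooth;
\item $r\in R_u$, and $2r\not\sim p_i+p_{i'}$ for all $i,i'\in I$;
\item $\eta'\in\Pic(R_u)[2]$ is different from $0$ and $\eta$.
\end{itemize}
Put $\langle z\rangle=\langle r\rangle$.

\begin{lem}
The surface $\cV$ is geometrically irreducible.
\end{lem}

\begin{proof}
Let $m_k^\pm$ be the critical values of $\varphi_k$. The quotient $E_k/\langle o_k\rangle$ is $y^2=x(x-m_k^+)(x-m_k^-)$. The curves are not geometrically isogenous, so $m_1^+/m_2^+\ne m_1^-/m_2^-$.

Hence for $u^2=m_1^+/m_2^+$ the curve $R_u$ has exactly one singular point. It is a node, and the total space is smooth there. The monodromy around this fibre is a transvection which is non-trivial modulo $2$. It fixes $\eta$, so it exchanges the two choices of $\eta'$.
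\end{proof}

The \emph{type} of a real place of $F_0$ is the pair $(v_1,v_2)$ of points of order two with smallest abscissae. All nine types occur. Likewise, $0$ may be the first, middle or last of the roots $0,a_k,b_k$, and all nine pairs of positions occur. Let
$$\Xi=\{(v_1,v_2)\in V_1\oplus V_2:v_1\cdot o_1=v_2\cdot o_2\},$$
a space of dimension three. Five types lie in $\Xi$: the type $(o_1,o_2)$, and the four with $v_1\ne o_1$ and $v_2\ne o_2$.

A \emph{test pair} is a pair of points $\rho,\rho'$ on the same component of $R_u(\R)$, both with $s>0$, such that $P$ and $Q$ lie on the identity components for $\rho$ and on the other components for $\rho'$.

\begin{lem}\label{real}
Fix a real place of $F_0$ and let $u$ be real and large. Then $R_u(\R)$ has two components. If the type lies in $\Xi$, there is a test pair.
\end{lem}

\begin{proof}
If $0$ is the middle root, $\varphi_k$ is a connected unramified double cover of the circle $\CP^1(\R)$. Otherwise its image omits an interval, the \emph{gap}. The gap is negative if $0$ is the first root, and positive if $0$ is the last.

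For large $u$ the gaps of $\varphi_1$ and $u^2\varphi_2$ are disjoint. If there are two gaps, each of the two remaining arcs is covered by one circle with four sheets. If there is one gap or none, the fibre product again consists of two circles.

For the test pair, take $\rho$ with $x_1$ and $x_2$ large and positive. If the type is $(o_1,o_2)$, take $\rho'=(c_1/x_1,c_2/x_2)$. It has the same value of $s$, so it lies on the same circle.

For the other four types there is no negative gap. Move from $\rho$ through $(\infty,\infty)$, and let $s$ increase from $-\infty$ to a small positive value. Each $x_k$ then increases from $-\infty$ to just beyond the first root. The end point is the required $\rho'$.
\end{proof}

Fix a totally real cubic extension $F$ of $F_0$. For each real place $\tau$ of $F$ we choose a small connected open set $\Omega_\tau\subset\cV(\R)$, as follows. Consider the three places above a given real place of $F_0$.
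\begin{itemize}
\item At the first two, take neighbourhoods of $(u,r,\eta')$ and $(u,r,\eta'+\eta)$, for one real point $(u,r,\eta')$ with $s(r)>0$. Call these places \emph{free}.
\item If the type lies in $\Xi$, take at the third place an open set on which $|2r|$ contains a test pair. Call it a \emph{test} place. Such a set exists because the identity component of $\Pic^0(R_u)(\R)$ is divisible.
\item If the type does not lie in $\Xi$, treat the third place like the first.
\end{itemize}

Call $z\in\cV(\bar F)$ \emph{admissible} if, for every $\tau$, all conjugates of $z$ above $\tau$ lie in $\Omega_\tau$. The field $F(z)$ is then totally real.

\subsection{A descent}

Fix an admissible point $z=(u,r,\eta')$, and write $R=R_u$. Let $t:R\to\CP^1$ be the map of degree two given by $|2r|$. Its four ramification points are rational over $F(z)$. Let $\theta_j$, for $j\in J$, be their images, and put $\theta_i=t(p_i)$ for $i\in I$. These twelve values are distinct, and we choose the coordinate $t$ so that they are finite. The function field of $R$ is generated by $t$ and a square root of
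$$\Delta(t)=c\prod_{j\in J}(t-\theta_j).$$

Fix one of the points $p_i$, and let $p'$ be the other point in its fibre. Choose a totally real Galois extension $L$ of $\Q$ containing $F(z)$ such that:
\begin{itemize}
\item $[L:F]\ge24$;
\item $s(r)$ and $s(p')$ are squares at every place above $2N$;
\item both curves are split multiplicative at every place above $p_0$.
\end{itemize}
The local conditions can be met by adjoining square roots of suitable totally positive numbers. Put $d=[L:\Q]$. Since $[F:\Q]\ge27$, we have $d>150$.

\begin{prop}\label{descent}
Let $S_0$ be a finite set of primes of $L$ not dividing $N$. There is $t_1\in L$, as close as we wish to $t(r)$ at $S_0$, with the following properties.
\begin{itemize}
\item[(i)] The fibre over $t_1$ consists of a point $\rho$ over a totally real quadratic extension $M$ of $L$, and its conjugate.
\item[(ii)] The number $\delta=s(\rho)$ and some $\delta'\in M$ satisfy the sign conditions and local conditions of Proposition \ref{heegner}.
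\item[(iii)] For $k=1,2$ we have $\dim\Sel_2(E_k^\delta/M)\le3$ and $\dim\Sel_2(E_k^{\delta'}/M)\le2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: local choices.} Let $S$ contain $S_0$ and the places above $2N\infty$. Enlarge it so that $\OO_S$ is principal, the twelve $\theta$'s are $S$-integers, and their differences and $c$ are $S$-units. Enlarge it further so that $s$, $x_1$, $x_1-a_1$ and $x_2-a_2$ have no vertical zeros or poles on the smooth model of $R$ over $\OO_S$. Let $H=\bigoplus_{w\in S}L_w^*/2$. Since $\OO_S$ is principal, $\OO_S^*/2$ injects into $H$.

Fix a place $w_0$ above $p_0$. For each $w\in S$, choose $t_w\in L_w$ different from the $\theta$'s, whose fibre consists of two $L_w$-points $\rho_w$ and $\rho'_w$, as follows.
\begin{itemize}
\item Above a test place, they form a test pair.
\item At $w_0$, the value $s(\rho_w)$ is a square and $s(\rho'_w)$ is not. For this take $\rho_w$ near $p'$, and use the simple zero or pole of $s$ in the fibre of $p'$.
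\item At all other places, both points are very close to $r$.
\end{itemize}

For the curve $E_k$ put
$$W_k=\bigoplus_{w\in S}\big(W_w(s(\rho_w))+W_w(s(\rho'_w))\big).$$
By (L3), it has dimension $2|S|+1$. We claim that
\begin{equation}\label{slack}
\dim W_k^v\le|S|-d/6+1\qquad(0\ne v\in V_k).
\end{equation}

The real places contribute $d/3$ by (L2). Each finite place outside $2N$ contributes at most one by (L1). At the places above $2N$, consider $W^0=\bigoplus W_w(1)$. The three spaces $(W^0)^v$ are permuted transitively by $\operatorname{Gal}(L/\Q)$, and they are mutually orthogonal for the Hilbert pairing. So each has at most half the dimension of $\bigoplus_{w\mid2N}L_w^*/2$. The place $w_0$ adds at most one more. This proves \eqref{slack}.

\emph{Step 2: the classes which cannot be removed.} Let $\cB_0$ be the group of functions
$$b=c'\prod_{i\in I}(t-\theta_i)^{n_i},\qquad c'\in L^*,\quad\textstyle\sum n_i\text{ even},$$
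taken modulo squares, for which all four values $b(\theta_j)$ are squares. Such a function is determined by its exponents. The group contains
$$\nu_0=\Nm s,\quad\nu_1=\Nm x_1,\quad\nu_2=\Nm(x_1-a_1),\quad\nu_3=\Nm(x_2-a_2),$$
where the norms are from $R$ to $\CP^1$.

Up to a constant and a square, $x_1x_2$ equals $(t-\theta_j)(t-\theta_{j'})$ for some $j\neq j'$. So for $b\in\cB_0$, the product of the values \eqref{values} with exponents $n_i$ is a square. Now $c_1$, $c_2$ and $a_1a_2$ are independent in $L^*/2$. One sees this from their signs at places where the positions of $0$ are (first, last), (middle, first) and (first, middle). This gives three conditions on the seven dimensional space of exponents, so $\dim\cB_0\le4$.

Map $\cB_0$ to $H$ by evaluation at the $t_w$. The image is trivial at the free places. The function $\nu_0$ is positive at all real places and is not a square at $w_0$. At a test place of type $(v_1,v_2)$, the signs of $\nu_1,\nu_2,\nu_3$ are given by
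$$v_1\cdot o_1,\qquad v_1\cdot(a_1,0),\qquad v_2\cdot(a_2,0).$$
These are coordinates on $\Xi$, and the five test types span $\Xi$. Hence the $\nu$'s form a basis of $\cB_0$, and $\cB_0$ injects into $H$.

An element of $\cB_0\otimes V_1$ is therefore given by a term $\nu_0\otimes v$ and a linear map $\psi:\Xi\to V_1$. If it lies in $W_1$, then $\psi(v_1,v_2)\in\FF_2v_1$ for all five test types. The four types with $v_k\neq o_k$ put $\psi(0,o_2)$ on two different lines, so $\psi(0,o_2)=0$. Thus $\psi$ factors through an endomorphism of $V_1$. This endomorphism preserves all three lines, so it is a scalar. The same argument applies to $V_2$, and we get
$$\dim\big((\cB_0\otimes V_k)\cap W_k\big)\le3 .$$

Apply Lemma \ref{linear} to $H/\cB_0$ with $n=|S|-1$, using the free places for the $e_i$. The images of the $W_k$ have dimension at least $2n$, and we shrink the parts $W_{k,0}$ if necessary. Passing to the quotient increases $\dim W_k^v$ by at most $8$, so condition (i) follows from \eqref{slack}. We obtain a subspace $B\subset H$ with
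\begin{equation}\label{B}
\cB_0\subset B,\qquad\dim B=|S|+1,\qquad\dim\big((B\otimes V_k)\cap W_k\big)=3 .
\end{equation}
Our aim is now to choose $t_1$ so that the group $\cB$ of Lemma \ref{selmer} maps isomorphically onto $B$.

\emph{Step 3: auxiliary primes with labels in $I$.} Put $l_m=t'-\theta_mt''$ for $m\in I\cup J$, and $(t'_w,t''_w)=(t_w,1)$ for $w\in S$. A \emph{prime of label $m$} is a prime $w\notin S$ with a point $(t'_w,t''_w)\in\OO_w^2$ such that $t''_w$ is a unit and $l_m(t'_w,t''_w)$ is a uniformizer. At such a prime, $l_{m'}\equiv(\theta_m-\theta_{m'})t''_w$. We write Hilbert and Legendre symbols additively.

Given a finite set $\cP_0$ of primes with labels in $I$, put $U=\OO_{S\cup\cP_0}^*/2$. For $j\in J$, define a linear form on $U$ by
$$\sigma_j(x)=\sum_{w\in S\cup\cP_0}\big(x,\,l_j(t'_w,t''_w)\big)_w .$$
By Dirichlet's theorem, every $h\in H$ is the image of infinitely many prime elements $\varpi$ of $\OO_S$. Give such a prime a label $i\in I$, and let $y\in\FF_2$ be the Legendre symbol of $t''_w$, which we may choose freely. Reciprocity gives
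$$\sigma_j(\varpi)=y+\sum_{w\in S}\big(h_w,\,(t_w-\theta_j)(\theta_i-\theta_j)\big)_w .$$

We claim that, as $h$, $i$ and $y$ vary, the vectors $(h,(\sigma_j(\varpi))_j)$ span $H\oplus(\FF_2^J)_0$. The subscript means that the coordinates have sum zero.

A linear relation among these vectors is a pair $(h',(n_j))$ such that $\sum n_j$ is even and
$$h'=\prod_j\big((t_w-\theta_j)(\theta_i-\theta_j)\big)^{n_j}\quad\text{in $H$, for every $i\in I$.}$$
If all the $n_j$ are equal then $h'$ is trivial, because $\Delta(t_w)$ and $\Delta(\theta_i)$ are squares. Otherwise some function $(t-\theta_j)(t-\theta_{j'})$ has the same class in $L^*/2$ at all eight points $p_i$. This function corresponds to one of $\eta$, $\eta'$ and $\eta+\eta'$.

To exclude this, consider a real place where the positions of $0$ are (middle, middle). A function with even divisor has constant sign on each component of $R(\R)$. By \eqref{values}, the $p_i$ meet both components, and the function for $\eta$ has opposite signs on them. So exactly one of $\eta'$ and $\eta+\eta'$ also gives opposite signs. By the choice of the two free places, each of them does so at some place. This proves the claim.

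Choose $\cP_0$ so that the span $U_0\subset U$ of its prime elements maps onto $H\oplus(\FF_2^J)_0$. Choose $C\subset U_0$ which is killed by all the $\sigma_j$ and maps isomorphically onto a complement of $\cB_0$ in $B$. Note that $C\cap(\OO_S^*/2)=0$.

\emph{Step 4: auxiliary primes with labels in $J$.} Let $\cB'$ be the space of expressions $x\prod_{i\in I}l_i^{n_i}$ with $x\in U$ and $n_i\in\FF_2$. Let $\cB''$ be the subspace where $\sum n_i$ is even. It has dimension $|S|+|\cP_0|+7$, and its elements are functions of $t$ modulo squares.

Consider the linear forms
\begin{equation}\label{forms}
b\mapsto\chi(b(\theta_j))\qquad(j\in J,\ \chi\in\Hom(U/C,\FF_2))
\end{equation}
on $\cB''$. Their common kernel is $\cB_0\oplus C$. Indeed, suppose all the $b(\theta_j)$ lie in $C$. Their ratios are $S$-units, so they are all equal, and dividing $b$ by the common value gives an element of $\cB_0$.

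The four forms $\sigma_j(b(\theta_j))$ are among the forms \eqref{forms}. By Step 3, any three of them are independent. The codimension of $\cB_0\oplus C$ in $\cB''$ is $|\cP_0|+6$. So we can complete three of them to a basis of its annihilator by $|\cP_0|+3$ further forms \eqref{forms}.

For each of these further forms, choose by Chebotarev's theorem a prime whose Legendre symbol on $U$ is $\chi$, and give it the label $j$. Add one more prime with label in $J$, at which all of $U$ consists of squares and $t''_w$ is not a square. Its Legendre symbol on $\cB'$ is $\sum n_i$. Let $\cQ_0$ be the set of these $|\cP_0|+4$ primes.

\emph{Step 5: the twist $\delta$.} Apply Theorem \ref{kai} to $S\cup\cP_0\cup\cQ_0$, and put $t_1=t'/t''$. Each $l_m(t',t'')$ has one new prime factor, to which we give the label $m$. Let $\cP$ and $\cQ$ be the sets of all primes with labels in $I$ and in $J$. Then
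$$|\cP|=|\cP_0|+8=|\cQ| .$$

The field $M=L(\sqrt{\Delta(t_1)})$ is split at $S$ and ramified exactly at $\cQ$. This gives (i). A prime of label $i\in I$ splits in $M$. At one prime above it, $\rho$ meets $p_i$ with multiplicity one, so $\delta$ has order $\pm1$ there. At all other primes outside $S$, $\delta$ is a unit. Thus we are in the situation of Lemma \ref{selmer}, with $W=W_k$ and $\epsilon=1$.

Evaluation at $(t',t'')$ identifies $\cB'$ with $\OO_{S\cup\cP}^*/2$. For $b\in\cB''$, the Legendre symbol at a prime of label $j$ is that of $b(\theta_j)$. By reciprocity, the sum of these symbols over all primes of label $j$ is $\sigma_j(b(\theta_j))$. So by Step 4 the Legendre symbols at $\cQ$ cut out exactly
$$\cB=\cB_0\oplus C .$$
This group maps isomorphically onto $B$. By \eqref{B} we have $\beta=3$. Lemma \ref{selmer} gives $\alpha=2$ and $\dim\Sel_2(E_k^\delta/M)\le3$.

By Step 1, $\delta$ is totally positive. It is a square at all places dividing $N$ except one place $w_1$ above $w_0$.

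\emph{Step 6: the twist $\delta'$.} Let $W_k^-$ be the sum of the spaces $W_w(1)$ at the finite places of $S$ and $W_w(-1)$ at the real places. It has dimension $2|S|$, and it satisfies \eqref{slack} by the same argument. Lemma \ref{linear} gives $B^-\subset H$ of dimension $|S|$ with $(B^-\otimes V_k)\cap W_k^-=0$ for both $k$.

No non-trivial class of $\OO_S^*/2$ lies in $\cB$, so none is trivial at all of $\cQ$. By Poitou--Tate duality, $\OO_{S\cup\cQ}^*/2$ maps onto $H$. Its dimension is $|S|+|\cQ|$, and $\Delta(t_1)$ lies in the kernel. Choose a subspace $\cA^-$ of dimension $|S|+1$ which contains $\Delta(t_1)$ and maps onto $B^-$.

Choose $|\cQ|-1$ primes outside $S\cup\cQ$ whose Legendre symbols cut out $\cA^-$. They split in $M$, and we select one prime above each. By Dirichlet's theorem in $M$, there is a totally negative $\delta'$ which is a square at the finite places above $S$, and whose divisor outside $S$ is the sum of the selected primes and one further prime. We take the further prime to lie above a new prime of $L$ which splits in $M$.

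Apply Lemma \ref{selmer} to $\delta'$. This time $|\cP|=|\cQ|$, $\epsilon=0$ and $\cA\subset\cA^-$. The choice of $B^-$ gives $\alpha=2$, hence $\beta=2$. So $\dim\Sel_2(E_k^{\delta'}/M)\le2$.
\end{proof}

\subsection{Surjectivity of the boundary map}\label{surj}

\begin{prop}\label{horizontal}
Assume (R). Then $\langle z\rangle=0$ for every admissible point $z$.
\end{prop}

\begin{proof}
Take $L$ as above. Let $S_0$ be the finite set of places which can contribute to the right side of \eqref{rec} for the curve $Y_u$ over $L$. Choose $t_1$ by Proposition \ref{descent}, so close to $t(r)$ at $S_0$ that the function
$$f=\frac{t-t_1}{t-t(r)}=1+\frac{t(r)-t_1}{t-t(r)}$$
is a unit along every vertical component above $S_0$. Then \eqref{rec} gives $\langle r\rangle=\langle\rho\rangle$.

We have $\langle\rho\rangle=\langle P,Q\rangle$ with $P\in E_1^\delta(M)$ and $Q\in E_2^\delta(M)$. If $P$ or $Q$ is torsion, this is zero.

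Otherwise, since the $2$-torsion is rational, the Selmer bounds show that each $E_k^\delta$ has rank one and each $E_k^{\delta'}$ has rank zero. They also show that the four Tate--Shafarevich groups have no $2$-torsion. By (R), the analytic ranks agree with these ranks. Proposition \ref{heegner} now gives $\langle P,Q\rangle=0$.
\end{proof}

\begin{prop}\label{moving}
Suppose that $\langle z\rangle=0$ for every admissible $z$. Then $\lambda(\Gamma)=0$ for the graph $\Gamma$ of every isogeny $E_{1,p}\to E_{2,p}$ with $p\nmid N$.
\end{prop}

\begin{proof}
Let $\tilde\cV$ be the double cover of $\cV$ defined by $\sqrt s$. It is geometrically irreducible and dominates $X$. The quotient of $\XX$ by $\iota_1$ and $\iota_2$ is $\CP^1\times\CP^1$.

Choose a bihomogeneous form of large bidegree on this quotient which is non-zero modulo $p$ and vanishes on the image of $\Gamma$. Require also that its zero locus have a smooth real point in the interior of the image of each $\Omega_\tau$. These are non-empty open conditions at $p$ and at $\infty$. By weak approximation and Bertini's theorem, we may assume in addition that the inverse images of the zero locus in $X$ and in $\tilde\cV$ are geometrically integral.

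Let $Y\to C$ be the double cover of smooth projective curves over $F$ obtained from the inverse images in $\tilde\cV$ and $\cV$. Then $C$ has real points in every $\Omega_\tau$. The closure in $\XX$ of the image of $Y$ contains $\Gamma$. So a model of $Y$ has a vertical component $Z$ which maps onto $\Gamma$. We take a model to which the covering involution extends. This involution acts as $-1$ on $X$, so $Z$ and its conjugate have the same class. Let $S_0$ be the finite set of places which can contribute to \eqref{rec}, together with those above $p$.

By independence of valuations there is $f_0\in F(C)^*$ which has positive order along $Z$ and its conjugate, and order zero along all other components above $S_0$. Write $f_0=g_0/g'_0$, where $g_0$ and $g'_0$ are sections of a line bundle $\mathcal L$ of large degree.

We now use an argument of Moret-Bailly \cite{more}. For each $\tau$, consider the reduced divisors $D$ on $C$ of degree $\deg\mathcal L$ supported in $\Omega_\tau$. The map $D\mapsto\OO(D)\otimes\mathcal L^{-1}$ to the real points of the Jacobian is a submersion. Its image is open, so it contains a torsion point. Adding disjoint divisors from the fibre over that point, we see that for sufficiently divisible $n$ the bundle $\mathcal L^n$ has a real section whose zeros are simple and lie in $\Omega_\tau$. This is an open condition on the section.

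Fix one such $n$ for all $\tau$. By weak approximation, choose sections $g$ and $g'$ of $\mathcal L^n$ over $F$ which satisfy these real conditions and are close to $g_0^n$ and $g_0'^n$ at $S_0$. All zeros and poles of $f=g/g'$ are admissible, so the left side of \eqref{rec} for $f$ vanishes. The vertical orders of $f$ above $S_0$ are those of $f_0^n$, so the right side is a non-zero multiple of $\lambda(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{horizontal} and \ref{moving}, every $\lambda$ with $\lambda e=\lambda$ kills the graphs of all isogenies at all good primes. By Section 2.1, the map \eqref{boundary} is surjective.
\end{proof}

\section{Final Remarks}

Let $\Sigma$ be the kernel of $CH^2(\XX)\to CH^2(X)$. Theorem \ref{main} says that $\Sigma$ is a torsion group. As in Mildenhall's case, this has a consequence for zero-cycles.

\begin{cor}
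Under the assumptions of Theorem \ref{main}, the $n$-torsion subgroup of $CH^2(E_1\times E_2)$ is finite for every $n\ge1$.
\end{cor}

\begin{proof}
Let $\ell$ be a prime. The kernel of $CH^2(\XX[1/\ell])\to CH^2(X)$ is a quotient of $\Sigma$, so it is torsion. Hence this map is surjective on $\ell$-primary torsion. By the Merkurjev--Suslin theorem, the $\ell$-primary torsion of $CH^2(\XX[1/\ell])$ is a subquotient of $H^3(\XX[1/\ell],\Q_\ell/\ZZ_\ell(2))$; see \cite{ctra}. That group is of cofinite type.
\end{proof}

Condition (b) supplies one Shimura curve which parametrizes both elliptic curves over a field of even degree, and it fixes the parity of the ranks. Condition (a) lets us split the twelve linear forms over a totally real field, and it provides the real places of all nine types.

Two problems remain even for these pairs. One is to remove (R), which would follow from an extension of the $2$-converse theorem from $\Q$ to totally real fields. The other is to control the boundary at the bad primes, where Lemma \ref{vertical} does not apply.

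\end{document}
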